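\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}

\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\drop}{\smallsetminus}

\begin{document}

\title{Rank four matroids are $9/8$--Rayleigh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two elements of a weighted random basis of a matroid can be positively
correlated as soon as the rank is four. We show that in rank four the
correlation ratio is at most $9/8$, and that this is best possible over
every field. The conjectured bound $8/7$ thus holds in rank four,
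although it fails in rank five. The method also gives new bounds in
ranks five to seven and for zonoids, and it proves the reverse
Khovanskii--Teissier inequality in an arbitrary matroid for independent
sets of size at least half the rank.
\end{abstract}

\maketitle

\section{Introduction.}

(Our matroid terminology is that of Oxley \cite{Ox}.)

In a random spanning tree of a graph, the presence of one edge never
makes the presence of another more likely. Seymour and Welsh \cite{SW}
found that this fails for random bases of a matroid, and it is natural
to ask by how much it can fail.

Let $\M$ be a matroid on a finite set $E$, and let
$M(\y):=\sum_{B}\y^{B}$, in which $B$ ranges over the bases and
$\y^{B}:=\prod_{e\in B}y_{e}$. Positive weights $\y>\zero$ define a
random basis, equal to $B$ with probability $\y^{B}/M(\y)$. We write
$\Pr(S)$ for the probability that it contains the set $S$. For $c\geq1$,
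the matroid is \emph{$c$--Rayleigh} if
$$\Pr(\{e,f\})\leq c\,\Pr(\{e\})\Pr(\{f\})$$
for all distinct $e,f\in E$ and all $\y>\zero$. The case $c=1$ gives the
Rayleigh matroids of Choe and Wagner \cite{CW}. Let $\kappa(r)$ be the
least $c\geq 1$ for which all matroids of rank $r$ are $c$--Rayleigh.
Adding a coloop shows that $\kappa(r)\leq\kappa(r+1)$.

Wagner \cite{Wa} proved that $\kappa(3)=1$. Using Hodge theory, Huh,
Schr\"oter and Wang \cite{HSW} proved that $\kappa(r)\leq 2(1-1/r)$,
and their examples show that $\kappa(4)\geq 9/8$ and $\kappa(5)\geq 8/7$.
Br\"and\'en and Huh \cite{BH} conjectured that every matroid is
$8/7$--Rayleigh. This is false in general: a construction of Divoux and
Wang, reported in Section 1.5 of \cite{LL}, shows that no constant below
$4/3$ will do. For the first rank in which positive correlation occurs
these results leave the gap $9/8\leq\kappa(4)\leq 3/2$, which we close.

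\begin{THM}\label{four}
Every matroid of rank four or corank four is $9/8$--Rayleigh. For every
field $\FF$, the constant $9/8$ is best possible among
$\FF$--representable matroids of rank four.
\end{THM}

For the next three ranks the upper bounds in \cite{HSW} are $8/5$, $5/3$
and $12/7$.

\begin{THM}\label{higher}
We have $2/\sqrt{3}\leq\kappa(5)\leq 6/5$, $\kappa(6)\leq 5/4$, and
$\kappa(7)\leq 4/3$.
\end{THM}

Since $9/8<8/7<2/\sqrt{3}$, the conjecture of Br\"and\'en and Huh holds
in rank $r$ if and only if $r\leq 4$. We do not determine $\kappa(r)$
for any $r\geq 5$, nor its limit.

The same argument applies to sets in place of single elements. Put
$$\Gamma(j,m,k):=\frac{(j+m)!\,(j+k)!\,(m+k)!}{j!\,m!\,k!\,(j+m+k)!}.$$

\begin{THM}\label{sets}
Let $\M$ be any matroid of rank $r$, and let $S$ and $T$ be disjoint
nonempty subsets of $E$, of sizes $j$ and $m$. If
$r/2-1\leq j+m\leq r$ then for all $\y>\zero$,
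$$\Pr(S\cup T)\leq\Gamma(j,m,r-j-m)\,\Pr(S)\Pr(T).$$
\end{THM}

For representable matroids this holds with no lower bound on $j+m$. It
is then a case of the reverse Khovanskii--Teissier inequality of
algebraic geometry; see Jiang and Li \cite{JL}, and Huh, Micha{\l}ek,
Wang and Xiao \cite{HMWX}. The latter authors note that such
inequalities do not follow from the Lorentzian property, and conjecture
an extension of their results to arbitrary matroids. For arbitrary
matroids the case $j+m=r$ is observed in \cite{HMWX} and the case
$j=m=1$ is the bound of \cite{HSW}. Theorem \ref{sets} is a partial
result in this direction, since it treats neither small sets in large
rank nor partitions into three or more parts.

As a geometric consequence of the method, consider zonoids, which are
the limits of Minkowski sums of segments. Write $|K|$ for volume in the
appropriate dimension, and $K/u$ and $K/uv$ for the orthogonal
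projections of $K$ onto $u^{\perp}$ and $\{u,v\}^{\perp}$.

\begin{CORO}\label{zon}
For zonoids $K,L,L'$ in $\RR^{4}$ and orthonormal vectors $u,v$,
$$|K|\,|K/uv|\leq\tfrac{9}{8}\,|K/u|\,|K/v|$$
and
$$|K|\,|K+L+L'|\leq\tfrac{9}{8}\,|K+L|\,|K+L'|.$$
\end{CORO}

Both inequalities were conjectured in \cite{FMMZ} with constant $1$, and
this was recently disproved \cite{FHM,Sk}. For general convex bodies in
$\RR^{4}$ the best constant in the first inequality is $3/2$. We do not
know whether $9/8$ is best possible for zonoids.

\section{Preliminaries.}

Call a polynomial $Z(\y)=\sum_{B}w_{B}\y^{B}$ \emph{matroidal} if the
sum is over the bases of a matroid on $E$ and every $w_{B}$ is positive.
Subscripts denote partial derivatives, so that
$Z_{S}:=(\prod_{e\in S}\partial/\partial y_{e})Z$. In subscripts and
arguments we omit braces and write unions by juxtaposition. If $S$ is
dependent then $Z_{S}=0$. Otherwise $Z_{S}$ is matroidal, its matroid
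being the contraction by $S$ with the elements of $S$ kept as loops.

For disjoint sets $S$ and $T$ whose union is independent, let
$$R(Z;S,T):=\frac{Z\,Z_{ST}}{Z_{S}\,Z_{T}}
\qquad\mbox{and}\qquad
\rho(Z;S,T):=\sup_{\y>\zero}R(Z;S,T)(\y).$$
Since $\Pr(S)=\y^{S}M_{S}/M$, the function $R(M;S,T)$ is the ratio of
$\Pr(S\cup T)$ to $\Pr(S)\Pr(T)$. Accordingly, we say that $Z$ is
\emph{$c$--Rayleigh} if $ZZ_{ef}\leq cZ_{e}Z_{f}$ for all distinct
$e,f\in E$ and all $\y>\zero$. By continuity the inequality then
persists when some of the weights are zero.

It is sometimes convenient to expand
\begin{equation}\label{abcd}
M=P+y_{e}P'+y_{f}Q'+y_{e}y_{f}Q,
\end{equation}
with $P,P',Q',Q$ free of $y_{e}$ and $y_{f}$. The following
reformulation is standard.

\begin{PROP}\label{dual}
Let $c\geq1$. A matroid is $c$--Rayleigh if and only if $PQ\leq cP'Q'$
for all distinct $e,f\in E$ and all $\y>\zero$. The dual of a
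$c$--Rayleigh matroid is $c$--Rayleigh.
\end{PROP}
\begin{proof}
Necessity follows by putting $y_{e}=y_{f}=0$. For sufficiency,
$$MM_{ef}-M_{e}M_{f}=PQ-P'Q'\leq(c-1)P'Q'\leq(c-1)M_{e}M_{f}.$$
Up to inverting the variables and multiplying by a common monomial,
duality exchanges $P$ with $Q$ and $P'$ with $Q'$.
\end{proof}

We need three results from the literature. The first two start our
induction. The \emph{zonotope polynomial} of a spanning family of
vectors $(v_{e}:\ e\in E)$ in $\RR^{r}$ is the matroidal polynomial
$$\sum_{|B|=r}|\det(v_{e}:\ e\in B)|\,\y^{B}.$$
For nonnegative $\y$ this is the volume of $\sum_{e}y_{e}[0,v_{e}]$.

\begin{PROP}[Theorem 1.1 and Proposition 2.2 of \cite{Wa}]\label{three}
Matroids of rank at most three are $1$--Rayleigh.
\end{PROP}

\begin{PROP}[\cite{FMMZ}; in this form, Section 2 of \cite{FHM}]\label{zthree}
Zonotope polynomials of degree at most three are $1$--Rayleigh.
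\end{PROP}

The third is the multiple exchange theorem of Brylawski, Greene \cite{Gr}
and Woodall: if $X$ and $Y$ are bases and $S\subseteq Y$, then there is
a set $S'\subseteq X$ such that both $(X\drop S')\cup S$ and
$(Y\drop S)\cup S'$ are bases. It yields a crude bound, of which the
case $k=0$ is in \cite{HMWX}.

\begin{PROP}\label{crude}
Let $\M$ have rank $r$, and let $S$ and $T$ be disjoint sets of sizes $j$
and $m$ whose union is independent. With $k:=r-j-m$,
$$\rho(M;S,T)\leq\binom{j+k}{j}.$$
Consequently, $\rho(Z;S,T)$ is finite for every matroidal polynomial $Z$.
\end{PROP}
\begin{proof}
For each pair of bases $(X,Y)$ with $S\cup T\subseteq Y$, choose $S'$ as
above, and put $X':=(X\drop S')\cup S$ and $Y':=(Y\drop S)\cup S'$. Both
sets have size $r$, so $|S'|=j$ and both unions are disjoint. Thus
$\y^{X'}\y^{Y'}=\y^{X}\y^{Y}$, $S\subseteq X'$, and $T\subseteq Y'$. The
pair $(X,Y)$ can be recovered from $(X',Y')$ and $S'$, and $S'$ is a
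$j$--subset of the $(j+k)$--set $Y'\drop T$. Summing weights gives the
bound. If $Z$ has matroid $\M$ then
$R(Z;S,T)\leq(\max w_{B}/\min w_{B})^{2}R(M;S,T)$, which gives the last
statement.
\end{proof}

\section{An extremal lemma for any rank.}

We compare a correlation ratio with the ratios obtained by contracting
one more element $x$, or by adding $x$ to one of the two sets. The
comparison is made at weights that maximize the ratio, where the four
probabilities of $x$ involved satisfy a linear relation. As the maximum
need not be attained, we use an elementary case of Ekeland's variational
principle \cite{Ek}. The element $x$ is then found by averaging, using
the fact that all bases have the same size; this device goes back to
Feder and Mihail \cite{FM}.

\begin{LMA}\label{key}
Let $Z$ be matroidal of degree $r$. Let $S$ and $T$ be disjoint nonempty
sets of sizes $j$ and $m$ whose union is independent, and assume that
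$k:=r-j-m\geq1$. Put $\rho:=\rho(Z;S,T)$. Then there are an element
$x\notin S\cup T$ with $S\cup T\cup\{x\}$ independent, and real numbers
$s,t>0$, with the following properties.
\begin{itemize}
\item[(a)] $\rho\cdot\bigl(1-(s-1)(t-1)\bigr)\leq\rho(Z_{x};S,T)$.
\item[(b)] $\rho s\leq\rho(Z;Sx,T)$ and $\rho t\leq\rho(Z;S,Tx)$.
\item[(c)] $s\leq\rho(Z_{S};T,x)$ and $t\leq\rho(Z_{T};S,x)$.
\item[(d)] Either $s$ and $t$ both exceed $1$, or
$$(s-1)(t-1)\leq\frac{jm}{(j+k)(m+k)}.$$
\end{itemize}
\end{LMA}
\begin{proof}
Substitute $y_{e}=\exp(z_{e})$ for each $e\in E$, and let
$g(\z):=\log R(Z;S,T)$. This is a smooth function on $\RR^{E}$, bounded
above by Proposition \ref{crude}. For each integer $n\geq1$ the function
$$g_{n}(\z):=g(\z)-\frac{1}{n}\sqrt{1+\|\z\|^{2}}$$
therefore attains its maximum at some point $\z_{n}$, and
$\|\nabla g(\z_{n})\|\leq 1/n$. Since
$g(\z_{n})\geq g_{n}(\z_{n})\geq g_{n}(\z)$ for every fixed $\z$, we also
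have $g(\z_{n})\to\log\rho$.

For a matroidal polynomial $F$ and $e\in E$, let
$\pi_{e}(F):=y_{e}F_{e}/F$. These numbers lie in $[0,1]$, and their sum
over $e$ is the degree of $F$. After passing to a subsequence, we may
assume that for every $e\in E$ the values of
$$\pi_{e}(Z),\qquad \pi_{e}(Z_{S}),\qquad \pi_{e}(Z_{T}),\qquad
\pi_{e}(Z_{ST})$$
at $\z_{n}$ converge, say to $\alpha_{e}$, $\beta_{e}$, $\gamma_{e}$,
$\delta_{e}$ respectively. Because
$$\frac{\partial g}{\partial z_{e}}=
\pi_{e}(Z)+\pi_{e}(Z_{ST})-\pi_{e}(Z_{S})-\pi_{e}(Z_{T}),$$
we obtain
\begin{equation}\label{crit}
\alpha_{e}+\delta_{e}=\beta_{e}+\gamma_{e}\qquad\mbox{for all } e\in E.
\end{equation}
Comparing degrees gives
\begin{equation}\label{sums}
\sum_{e}\beta_{e}=m+k,\qquad\sum_{e}\gamma_{e}=j+k,\qquad
\sum_{e}\delta_{e}=k.
\end{equation}

Next we choose $x$. The function $\lambda(u):=\log(1-1/u)$ has
derivative $1/(u(u-1))$, so it is increasing and concave on
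$(1,\infty)$. Put $u_{0}:=(m+k)/k$ and $v_{0}:=(j+k)/k$, and let
$$\ell_{e}:=\lambda'(u_{0})(\beta_{e}-u_{0}\delta_{e})
+\lambda'(v_{0})(\gamma_{e}-v_{0}\delta_{e}).$$
By (\ref{sums}) the numbers $\ell_{e}$ sum to zero, and some
$\delta_{e}$ is positive. If $\delta_{e}=0$ then $\ell_{e}\geq0$. Hence
there is an element $x$ with $\delta_{x}>0$ and $\ell_{x}\leq0$. Since
$\delta_{x}>0$, the polynomial $Z_{ST}$ depends on $y_{x}$. Thus
$x\notin S\cup T$, and $S\cup T\cup\{x\}$ is independent.

Writing $R:=R(Z;S,T)$, the definitions give the identities
\begin{align*}
R(Z_{S};T,x)&=\frac{\pi_{x}(Z_{ST})}{\pi_{x}(Z_{S})},\\
R(Z;Sx,T)&=R\cdot\frac{\pi_{x}(Z_{ST})}{\pi_{x}(Z_{S})},\\
R(Z_{x};S,T)&=R\cdot
\frac{\pi_{x}(Z)\,\pi_{x}(Z_{ST})}{\pi_{x}(Z_{S})\,\pi_{x}(Z_{T})},
\end{align*}
and the same with $S$ and $T$ exchanged. The first identity implies that
$\delta_{x}\leq\rho(Z_{S};T,x)\beta_{x}$, so $\beta_{x}>0$ by
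Proposition \ref{crude}. Likewise $\gamma_{x}>0$. Define
$$s:=\delta_{x}/\beta_{x}\qquad\mbox{and}\qquad
t:=\delta_{x}/\gamma_{x}.$$
By (\ref{crit}),
$$\frac{\alpha_{x}\delta_{x}}{\beta_{x}\gamma_{x}}
=\frac{(\beta_{x}+\gamma_{x}-\delta_{x})\delta_{x}}{\beta_{x}\gamma_{x}}
=1-(s-1)(t-1).$$
Evaluating the three identities at $\z_{n}$ and letting $n\to\infty$ now
proves (c), (b), and (a), in that order.

Part (d) is clear unless $s<1$ and $t<1$. In that case $1/s$ and $1/t$
lie in the domain of $\lambda$, and concavity gives
\begin{align*}
\log\bigl((1-s)(1-t)\bigr)&=\lambda(1/s)+\lambda(1/t)\\
&\leq\lambda(u_{0})+\lambda(v_{0})+\frac{\ell_{x}}{\delta_{x}}
\leq\log\frac{jm}{(j+k)(m+k)},
\end{align*}
as required.
\end{proof}

For two single elements, Lemma \ref{key} lets us pass from one rank to
the next.

\begin{PROP}\label{step}
Let $Z$ be matroidal of degree $r\geq3$, and let $1\leq c<2$. If every
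nonzero derivative $Z_{x}$ is $c$--Rayleigh then $Z$ is $c'$--Rayleigh,
in which
$$c':=\max\left\{\frac{(r-1)^{2}}{r(r-2)}\,c,\ \frac{1}{2-c}\right\}.$$
\end{PROP}
\begin{proof}
Let $e,f\in E$ be distinct. If $\{e,f\}$ is dependent then $Z_{ef}=0$
and there is nothing to prove. Otherwise, apply Lemma \ref{key} with
$S=\{e\}$, $T=\{f\}$ and $k=r-2$, and put $\theta:=1-(s-1)(t-1)$. Part
(a) gives $\rho\theta\leq c$. If $s$ and $t$ both exceed $1$, then since
both are at most $c$ by (c),
$$\theta\geq1-(c-1)^{2}=c(2-c).$$
If not, then by (d),
$$\theta\geq1-\frac{1}{(r-1)^{2}}=\frac{r(r-2)}{(r-1)^{2}}.$$
In either case $\rho\leq c'$.
\end{proof}

In particular, a minor--minimal non--Rayleigh matroid of rank $r$
violates the Rayleigh inequality by a factor of at most $1+1/(r(r-2))$.

Using part (b) of the lemma in place of part (c) leads to the result
for sets.

\begin{proof}[Proof of Theorem $\ref{sets}$]
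We may assume that $S\cup T$ is independent. With $k:=r-j-m$, the
hypothesis reads $0\leq k\leq j+m+2$. We show that
$\rho:=\rho(M;S,T)\leq\Gamma(j,m,k)$ by induction on $k$, for all
matroids and all $j$ and $m$ at once. Since $\Gamma(j,m,0)=1$,
Proposition \ref{crude} is the case $k=0$.

Let $k\geq1$, and suppose that $\rho>\Gamma(j,m,k)$. Take $x$, $s$, and
$t$ from Lemma \ref{key}. The induction hypothesis applies to the right
sides of (a) and (b), which have parameters $(j,m,k-1)$, $(j+1,m,k-1)$,
and $(j,m+1,k-1)$. From the definition of $\Gamma$,
\begin{align*}
\frac{\Gamma(j,m,k-1)}{\Gamma(j,m,k)}&=1-\frac{jm}{(j+k)(m+k)},\\
\frac{\Gamma(j+1,m,k-1)}{\Gamma(j,m,k)}&=1+\frac{m(k-j-1)}{(j+1)(m+k)},
\end{align*}
and the third ratio is obtained by symmetry. Thus (a) implies that
\begin{equation}\label{big}
(s-1)(t-1)>\frac{jm}{(j+k)(m+k)},
\end{equation}
and so $s$ and $t$ both exceed $1$, by (d). Now (b) gives
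$$0<s-1<\frac{m(k-j-1)}{(j+1)(m+k)}\quad\mbox{and}\quad
0<t-1<\frac{j(k-m-1)}{(m+1)(j+k)}.$$
Multiplying these and comparing with (\ref{big}), we find that
$$(k-j-1)(k-m-1)>(j+1)(m+1).$$
This says that $k>j+m+2$, a contradiction.
\end{proof}

\section{Matroids of rank four.}

The lower bound in Theorem \ref{four} comes from the spikes of
\cite{HSW}, the smallest of which is the example of Seymour and Welsh.
We include the count for completeness.

\begin{PROP}\label{spike}
For every field $\FF$ and every $c$ with $1\leq c<9/8$, there is an
$\FF$--representable matroid of rank four which is not $c$--Rayleigh.
\end{PROP}
\begin{proof}
Let $v_{0},v_{1},v_{2},v_{3}$ be a basis of $\FF^{4}$, and let
$\Omega\subseteq\FF$ have $n\geq2$ elements. The matroid consists of
$e:=v_{0}$, $f:=v_{1}+v_{2}+v_{3}$, and the three \emph{legs}
$\{v_{i}+\omega v_{0}:\ \omega\in\Omega\}$ for $i=1,2,3$. Give weight $1$
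to each element of each leg. Let $N\leq n^{2}$ be the number of solutions
of $\omega_{1}+\omega_{2}+\omega_{3}=0$ in $\Omega^{3}$.

We evaluate the terms of (\ref{abcd}). A basis avoiding $e$ and $f$
has two elements in one leg and one in each of the others, so
$P=3\binom{n}{2}n^{2}$. A basis containing $e$ but not $f$ has one
element in each leg, so $P'=n^{3}$. A basis containing both has one
element in each of two legs, so $Q=3n^{2}$. A basis containing $f$ but
not $e$ has either two elements in one leg and one in another, or one
element in each leg with $\omega_{1}+\omega_{2}+\omega_{3}\neq0$. So
$Q'=6\binom{n}{2}n+n^{3}-N$, and
$$\frac{PQ}{P'Q'}=\frac{9n^{2}(n-1)}{2(4n^{3}-3n^{2}-N)}.$$
In positive characteristic take $\Omega$ to be the prime field; then
$N=n^{2}$ and the ratio equals $9/8$. In characteristic zero let
$n\to\infty$; then the ratio tends to $9/8$. The result follows from
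Proposition \ref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{four}$]
Let $\M$ have rank four. Each nonzero $M_{x}$ is the basis polynomial of
a matroid of rank three, and so is $1$--Rayleigh by Proposition
\ref{three}. Proposition \ref{step} with $r=4$ and $c=1$ shows that $\M$
is $9/8$--Rayleigh. Proposition \ref{dual} transfers this to corank four,
and Proposition \ref{spike} shows that the constant is best possible.
\end{proof}

The same constant serves for sets of any size, and for zonotopes.

\begin{PROP}\label{submod}
Let $Z$ be the basis polynomial of a matroid of rank four, or a zonotope
polynomial of degree four. For disjoint sets $S$ and $T$ and nonnegative
vectors $\y,\p,\q$,
\begin{align}
Z(\y)\,Z_{ST}(\y)&\leq\tfrac{9}{8}\,Z_{S}(\y)\,Z_{T}(\y),\label{ST}\\
Z(\y)\,Z(\y+\p+\q)&\leq\tfrac{9}{8}\,Z(\y+\p)\,Z(\y+\q).\label{pq}
\end{align}
\end{PROP}
\begin{proof}
If $Z$ is a zonotope polynomial and $v_{x}\neq0$, then $Z_{x}$ is
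$\|v_{x}\|$ times the zonotope polynomial of the projections of the
vectors onto $v_{x}^{\perp}$. In both cases, therefore, Propositions
\ref{three} and \ref{zthree} show that $Z_{I}$ is $1$--Rayleigh for every
nonempty independent set $I$. By Proposition \ref{step}, $Z$ is
$9/8$--Rayleigh.

For (\ref{ST}) we may assume that $\y>\zero$, that
$S=\{e_{1},\ldots,e_{j}\}$ and $T=\{f_{1},\ldots,f_{m}\}$ are nonempty,
and that their union is independent. With
$I(h,i):=\{e_{1},\ldots,e_{h-1},f_{1},\ldots,f_{i-1}\}$ we have the
telescoping product
$$R(Z;S,T)=\prod_{h=1}^{j}\prod_{i=1}^{m}R(Z_{I(h,i)};e_{h},f_{i}).$$
The factor with $h=i=1$ is at most $9/8$ and every other factor is at
most $1$. This proves (\ref{ST}). Since $Z$ is multiaffine,
$$Z(\y+\p+\q)=\sum_{S\cap T=\varnothing}\p^{S}\q^{T}Z_{ST}(\y)
\quad\mbox{and}\quad Z(\y+\p)=\sum_{S}\p^{S}Z_{S}(\y),$$
and (\ref{pq}) follows term by term.
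\end{proof}

\begin{proof}[Proof of Corollary $\ref{zon}$]
By continuity and translation invariance we may assume that $K$, $L$, and
$L'$ are finite sums of segments with one end at the origin. We may also
assume that $|K|>0$. Let $Z$ be the zonotope polynomial of all their
generators together with $u$ and $v$, and let $\y$, $\p$, and $\q$ be the
indicator vectors of the generators of $K$, $L$, and $L'$. Then
(\ref{pq}) is the second inequality. At $\y$ the polynomials $Z$,
$Z_{u}$, $Z_{v}$, $Z_{uv}$ take the values $|K|$, $|K/u|$, $|K/v|$,
$|K/uv|$, so (\ref{ST}) gives the first.
\end{proof}

\section{Matroids of ranks five, six, and seven.}

To exceed $8/7$ in rank five it is enough to enlarge one leg of the
spike from a line to a plane. This is a small modification of the
examples in \cite{HSW}, and it may well overlap with the construction of
Divoux and Wang, which we know only through \cite{LL}.

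\begin{PROP}\label{five}
We have $\kappa(5)\geq2/\sqrt{3}$.
\end{PROP}
\begin{proof}
Write $\RR^{5}=\langle e\rangle\oplus U_{1}\oplus U_{2}\oplus U_{3}$, in
which the $U_{i}$ have dimensions $(d_{1},d_{2},d_{3})=(1,1,2)$. The
$i$--th leg consists of $n\geq 3$ generic vectors in
$\langle e\rangle\oplus U_{i}$, and $f$ is a generic vector in $\RR^{5}$.
Consider a subset $I$ of the legs with $n_{i}$ elements in the $i$--th
leg. It is independent if and only if $n_{i}\leq d_{i}+1$ for all $i$,
with equality at most once. The set $I\cup\{e\}$ is independent if and
only if $n_{i}\leq d_{i}$ for all $i$. Adding $f$ to an independent set
of size less than five keeps it independent.

Give each element of the $i$--th leg weight $w_{i}/n$. As $n\to\infty$,
the total weight of the $h$--subsets of this leg tends to $w_{i}^{h}/h!$.
Put $a_{i}:=w_{i}/(d_{i}+1)$ and $b_{i}:=d_{i}/w_{i}$. In the notation of
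(\ref{abcd}) it follows that
$$\frac{P}{P'}\to\sum_{i}a_{i},\qquad
\frac{Q}{P'}\to\sum_{i}b_{i},\qquad
\frac{Q'}{P'}\to1+\sum_{h\neq i}a_{h}b_{i}.$$
Choose $w_{i}:=\sqrt{d_{i}(d_{i}+1)}$, so that
$a_{i}=b_{i}=\sqrt{d_{i}/(d_{i}+1)}$. Then $\sum_{i}a_{i}b_{i}=5/3$ and
$(\sum_{i}a_{i})(\sum_{i}b_{i})=8/3+4/\sqrt{3}$, and so
$$\frac{PQ}{P'Q'}\to\frac{8/3+4/\sqrt{3}}{2+4/\sqrt{3}}
=\frac{2}{\sqrt{3}}.$$
Proposition \ref{dual} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{higher}$]
The lower bound is Proposition \ref{five}. Starting from
$\kappa(4)=9/8$, three applications of Proposition \ref{step} give in turn
\begin{align*}
\kappa(5)&\leq\max\{6/5,\ 8/7\}=6/5,\\
\kappa(6)&\leq\max\{5/4,\ 5/4\}=5/4,\\
\kappa(7)&\leq\max\{9/7,\ 4/3\}=4/3.\qedhere
\end{align*}
\end{proof}

\end{document}
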